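# A short proof that enveloping algebras of derivation algebras are not noetherian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Buzaglo proved that if $A$ is an infinite-dimensional finitely generated algebra over a field of characteristic zero, then $U(\operatorname{Der}A)$ is not noetherian, and neither is $U(\operatorname{Inn}A)$ when $\operatorname{Inn}A$ is infinite-dimensional. We prove this in three elementary lemmas. The proof uses no structure theory of noncommutative rings. It does not assume the earlier theorems on the Witt and Krichever–Novikov algebras, which follow from one short computation with rank-one operators.

## 1. Introduction

Let $k$ be a field. Associative algebras have an identity, and dimensions and derivations are taken over $k$. For an algebra $A$ with centre $Z$, we write $\operatorname{Der}A$ for its Lie algebra of derivations and $\operatorname{Inn}A\cong A/Z$ for the subalgebra of inner derivations.

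**Theorem.** *Let $A$ be an associative $k$-algebra.*

1. *If $A$ is finitely generated and infinite-dimensional, then $U(\operatorname{Der}A)$ is not noetherian.*
2. *If $\operatorname{Inn}A$ is infinite-dimensional, then $U(\operatorname{Inn}A)$ is not noetherian.*

For finitely generated $A$ in characteristic zero, this is the main theorem of Bell and Buzaglo [BB]. It answers a special case of the question of Amayo and Stewart [AS, Question 27]: can an infinite-dimensional Lie algebra have a noetherian enveloping algebra?

### Previous work

The only earlier proof I know has three layers.

- Sierra and Walton [SW1] treated the Witt algebra using noncommutative projective geometry. They later gave a computational proof using homomorphisms to Artin–Schelter regular algebras [SW2].
- Buzaglo [Bu] deduced from their theorem the case of vector fields on affine curves, the Krichever–Novikov algebras.
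- Bell and Buzaglo [BB] built on this, treating the commutative case and four noncommutative cases. They use the invariance of minimal primes under derivations, the Artin–Tate lemma, PI theory, the theorems of Levitzki, Goldie and Artin–Wedderburn, maximal subfields of division rings, and two maximal-counterexample arguments.

More recent results cover perfect $\mathbb Z^n$-graded Lie algebras [M] and subalgebras of Krichever–Novikov algebras [BI]. They too rest on the Sierra–Walton theorem.

### What is new

The contribution is the proof, which replaces all three layers.

- **Lemma 1** handles vector fields. It exhibits a module on which certain quadratic elements of the enveloping algebra have rank at most one. This replaces [SW1], [SW2] and [Bu], and it does not distinguish between Krull dimensions.
- **Lemma 2** proves part 2 by linear algebra, with no cases according to the size of the centre.
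- **Lemma 3** covers what remains, namely $\dim A/Z<\infty$, by embedding a Lie algebra from Lemma 1 directly in $\operatorname{Der}A$.

The argument is the same in every characteristic. Characteristic zero is the case of interest, since in positive characteristic $\operatorname{Der}A$ and $\operatorname{Inn}A$ are restricted, and the Amayo–Stewart question is easy for restricted Lie algebras [ST, Proposition 2.6].

Several ingredients are borrowed. From [BB] I take the use of the abelian subalgebra given by $k[a]$, the use of the identity $c[a,b]=[ca,b]$ for central $c$, and the lifting of derivations of $A/P$ by an element with annihilator $P$. The module in Lemma 1 is the extension given by the classical divergence cocycle. For the Witt algebra, annihilators of closely related modules are studied in [CM] and [SW2]. The last step of Lemma 2 is a centraliser argument of a kind familiar from group theory. Lemma 2 is related to Laffey's theorem that an infinite-dimensional associative algebra has an infinite-dimensional commutative subalgebra [Laf], which we do not use.

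## 2. Standard facts

The algebra $U(\mathfrak g)$ is isomorphic to its opposite, so it is left noetherian if and only if it is right noetherian. Beyond linear algebra, we use only the following four textbook facts.

**(F1)** *If $U(\mathfrak g)$ is noetherian, so is $U(\mathfrak h)$ for every subalgebra $\mathfrak h\subseteq\mathfrak g$. In particular, abelian subalgebras of $\mathfrak g$ are finite-dimensional.*

By the Poincaré–Birkhoff–Witt theorem, $U(\mathfrak h)$ is a direct summand of $U(\mathfrak g)$ as a left $U(\mathfrak h)$-module. So $I\,U(\mathfrak g)\cap U(\mathfrak h)=I$ for every right ideal $I$ of $U(\mathfrak h)$. If $\mathfrak h$ is abelian, then $U(\mathfrak h)$ is a polynomial ring in $\dim\mathfrak h$ variables.

**(F2)** *If $U(\mathfrak g)$ is noetherian, it remains so after a finite extension $K/k$ of scalars.*

Indeed, $K\otimes U(\mathfrak g)$ is a finitely generated $U(\mathfrak g)$-module.

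**(F3)** *An infinite-dimensional finitely generated commutative algebra has a prime ideal of infinite codimension that is the annihilator of an element.*

Such an algebra has positive Krull dimension, so some minimal prime is not maximal and hence has infinite codimension. Every minimal prime of a commutative noetherian ring is the annihilator of an element [E, Theorem 3.1].

**(F4)** *An infinite-dimensional finitely generated commutative domain $R$ has a nonzero derivation.*

The fraction field of $R$ is a finitely generated transcendental extension of $k$, so it has a nonzero derivation [Lan, Chapter VIII, §5]. (In characteristic zero, extend a partial derivative with respect to a transcendence basis.) Multiply this derivation by a common denominator of its values on the generators of $R$.

## 3. Vector fields

Let $R$ be a commutative $k$-algebra with a derivation $\partial\colon f\mapsto f'$, possibly zero. Let $W(R,\partial)=\{e_f: f\in R\}$ be a copy of the vector space $R$, with Lie bracket
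$$[e_f,e_g]=e_{fg'-gf'}.$$

**Lemma 1.** *If $R$ is a domain and $U=U(W(R,\partial))$ is noetherian, then $R$ is finite-dimensional.*

*Proof.* The elements $e_f$ with $f'=0$ form an abelian subalgebra, so $\ker\partial$ is finite-dimensional by (F1). It remains to show that the image of $\partial$ is finite-dimensional. We may assume that $t'\ne0$ for some $t\in R$.

Let $W(R,\partial)$ act on $M=R\oplus kv$ by
$$e_f\cdot r=fr'\quad(r\in R),\qquad e_f\cdot v=f'\in R .$$
This is a representation, because
$$f(gr')'-g(fr')'=(fg'-gf')r'\qquad\text{and}\qquad fg''-gf''=(fg'-gf')'.$$
For $f\in R$, put
$$u_f=e_{ft}\,e_1+e_{ft'}-e_f\,e_t\ \in U.$$
Then
$$u_f\cdot r=ftr''+ft'r'-f(tr')'=0,\qquad u_f\cdot v=0+(ft')'-ft''=f't'.$$
Thus $u_fM=k\,f't'$.

Since $U$ is noetherian, the right ideal generated by all the $u_f$ is generated by finitely many of them, say $u_{f_1},\dots,u_{f_n}$. For every $f\in R$ we therefore have
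$$f't'\in u_fM\subseteq\sum_{i=1}^n u_{f_i}M=\sum_{i=1}^n k\,f_i'\,t'.$$
Cancelling $t'$ shows that $f_1',\dots,f_n'$ span the image of $\partial$. ∎

The Witt algebra is $W(k[t^{\pm1}],d/dt)$ and its positive part is $W(k[t],t^2\,d/dt)$, so Lemma 1 already contains the Sierra–Walton theorem.

## 4. Inner derivations

**Lemma 2.** *Let $A$ be an associative algebra with centre $Z$, and let $\mathfrak g=A/Z$. If $U(\mathfrak g)$ is noetherian, then $\mathfrak g$ is finite-dimensional.*

*Proof.* **Step 1: for each $a\in A$, some power of $\operatorname{ad}a$ has finite rank on $\mathfrak g$.**

The image of $k[a]$ in $\mathfrak g$ is abelian, hence finite-dimensional by (F1). So the linear map
$$k[X]\to\mathfrak g\oplus\mathfrak g,\qquad p\mapsto\big(p(a)+Z,\ a\,p(a)+Z\big)$$
has finite rank. Choose $p\neq0$ in its kernel, and let $m=\deg p$. Both $p(a)$ and $a\,p(a)$ are central, so
$$[a,b]\,p(a)=p(a)\,[a,b]=[a\,p(a),b]=0\qquad\text{for all }b\in A. \tag{$*$}$$
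A finite extension of scalars commutes with taking the centre, preserves ranks, and preserves our hypothesis by (F2). So for this step we may assume that $p$ splits over $k$.

Left and right multiplication by $a$ are commuting operators on $V=[a,A]$, and by $(*)$ both are annihilated by $p$. Hence $V$ is the direct sum of their joint generalised eigenspaces
$$V_{\lambda\mu}=\{v\in V:\ (a-\lambda)^m v=0=v\,(a-\mu)^m\},$$
where $\lambda$ and $\mu$ run over the roots of $p$. Each of these spaces is stable under $\operatorname{ad}a$.

- On $V_{\lambda\lambda}$, the operator $\operatorname{ad}a$ is the difference of left and right multiplication by $a-\lambda$. So $(\operatorname{ad}a)^{2m}V_{\lambda\lambda}=0$.
- If $\lambda\ne\mu$, left multiplication by $a-\mu$ is bijective on $V_{\lambda\mu}$. So $V_{\lambda\mu}V_{\lambda\mu}=V_{\lambda\mu}(a-\mu)^mV_{\lambda\mu}=0$. The image of $V_{\lambda\mu}$ in $\mathfrak g$ is therefore abelian, hence finite-dimensional by (F1).

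Thus $(\operatorname{ad}a)^{2m+1}A=(\operatorname{ad}a)^{2m}V$ lies in the finite sum $\sum_{\lambda\ne\mu}V_{\lambda\mu}$, whose image in $\mathfrak g$ is finite-dimensional.

**Step 2: $\mathfrak g$ is finite-dimensional.**

Let $\mathfrak h$ be a maximal abelian subalgebra of $\mathfrak g$. By (F1) it has a finite basis $x_1,\dots,x_n$. Let $\mathfrak g_i$ be the centraliser of $x_1,\dots,x_i$ in $\mathfrak g$. By maximality of $\mathfrak h$,
$$\mathfrak g=\mathfrak g_0\supseteq\mathfrak g_1\supseteq\dots\supseteq\mathfrak g_n=\mathfrak h .$$
Since the $x_j$ commute, $\operatorname{ad}x_i$ restricts to an operator $T$ on $\mathfrak g_{i-1}$, with kernel $\mathfrak g_i$. By Step 1, some power $T^N$ has finite rank. If $\mathfrak g_i$ is finite-dimensional, then
$$\dim\mathfrak g_{i-1}=\dim\ker T^N+\operatorname{rank}T^N\le N\dim\mathfrak g_i+\operatorname{rank}T^N<\infty .$$
Descending induction from $\mathfrak g_n=\mathfrak h$ gives $\dim\mathfrak g<\infty$. ∎

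## 5. Centres of finite codimension

**Lemma 3.** *Let $A$ be an infinite-dimensional finitely generated algebra whose centre $Z$ has finite codimension. Then $\operatorname{Der}A$ contains a copy of $W(R,\partial)$ for some infinite-dimensional commutative domain $R$ and some derivation $\partial$ of $R$.*

*Proof.* **Step 1: there is a central element $z$ such that $A/\operatorname{Ann}(z)$ is an infinite-dimensional commutative domain.**

Let $C=\{c\in Z: cA\subseteq Z\}$. This is the kernel of the multiplication action $Z\to\operatorname{End}_k(A/Z)$, so it has finite codimension in $Z$, and hence in $A$. For $c\in C$ and $a,b\in A$ we have $c[a,b]=[ca,b]=0$.

Let $J$ be the ideal spanned by the elements $a_1[a_2,a_3]a_4$ with $a_i\in A$. Then $CJ=0$. The expression $a_1[a_2,a_3]a_4$ is multilinear and vanishes when any $a_i$ lies in $C$, so $\dim J\le(\dim A/C)^4<\infty$.

Thus $A/J$ is commutative, finitely generated and infinite-dimensional. By (F3) there is $y\in A$ such that
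$$P=\{a\in A: ay\in J\}$$
is an ideal and $R=A/P$ is an infinite-dimensional commutative domain. As $C$ has finite codimension and $P$ does not, we can choose $c\in C\setminus P$.

The element $z=cy$ is central, and $Pz=cPy\subseteq cJ=0$. Conversely, if $az=0$, then $ac\in P$ and so $a\in P$. Hence $\operatorname{Ann}(z)=P$.

**Step 2: the embedding.**

Write $\bar a$ for the image of $a\in A$ in $R$. By Step 1, for $r\in R$ the product $rz$ is a well-defined element of $A$, and it is zero only if $r=0$. Choose a nonzero derivation $\delta$ of $R$ by (F4). For $f\in R$, define
$$D_f\colon A\to A,\qquad D_f(a)=f\,\delta(\bar a)\,z .$$
This is a derivation, because $z$ is central and $R$ is commutative. The linear map $f\mapsto D_f$ is injective, because $R$ is a domain and $\delta\ne0$.

Put $\partial=\bar z\,\delta$, so that $r'=\bar z\,\delta(r)$ for $r\in R$. The image of $D_g(a)$ in $R$ is $g\bar a'$, so $D_fD_g(a)=f\,\delta(g\bar a')\,z$. Therefore
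$$[D_f,D_g](a)=\big(f\delta(g)-g\delta(f)\big)\,\bar a'\,z=(fg'-gf')\,\delta(\bar a)\,z=D_{fg'-gf'}(a).$$
So $e_f\mapsto D_f$ embeds $W(R,\partial)$ in $\operatorname{Der}A$. ∎

## 6. Proof of the Theorem

Part 2 is Lemma 2.

For part 1, suppose that $U(\operatorname{Der}A)$ is noetherian. Then $U(\operatorname{Inn}A)$ is noetherian by (F1), so $A/Z$ is finite-dimensional by Lemma 2. By Lemma 3, $\operatorname{Der}A$ contains some $W(R,\partial)$ with $R$ an infinite-dimensional domain. Its enveloping algebra is noetherian by (F1), which contradicts Lemma 1. ∎

## References

[AS] R. K. Amayo and I. Stewart, *Infinite-dimensional Lie Algebras*, Noordhoff, 1974.

[BB] J. Bell and L. Buzaglo, *Enveloping algebras of derivations of commutative and noncommutative algebras*, arXiv:2411.17972.

[BI] L. Buzaglo and C. Ingalls, *Lie subalgebras of vector fields on curves*, arXiv:2606.21748.

[Bu] L. Buzaglo, *Enveloping algebras of Krichever–Novikov algebras are not noetherian*, Algebr. Represent. Theory 26 (2023); arXiv:2112.08828.

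[CM] C. H. Conley and C. Martin, *Annihilators of tensor density modules*, J. Algebra 312 (2007).

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[Laf] T. J. Laffey, *On the structure of algebraic algebras*, Pacific J. Math. 62 (1976), no. 2.

[Lan] S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.

[M] O. Mathieu, *Weakly Noetherian Lie algebras and the Sierra–Walton conjecture*, arXiv:2605.18116.

[ST] J. Summerfield and L. Topley, *The Noetherian property for enveloping algebras in positive characteristic*, arXiv:2612.05244.

[SW1] S. J. Sierra and C. Walton, *The universal enveloping algebra of the Witt algebra is not noetherian*, Adv. Math. 262 (2014); arXiv:1304.0114.

[SW2] S. J. Sierra and C. Walton, *Maps from the enveloping algebra of the positive Witt algebra to regular algebras*, Pacific J. Math. 284 (2016); arXiv:1508.05294.
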